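# Local triviality of double affine bundles by one derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski, Rotkiewicz and Urbański proved that every double affine bundle is locally trivial, so that the intrinsic definition agrees with the definition by charts. Their proof constructs an auxiliary double vector bundle and invokes the decomposition theorem for such bundles. We give a direct proof. Take an ordinary local trivialization of the first affine bundle and replace it by its derivative along the fibres of the second. The result trivializes both bundles. The proof uses only linear algebra, the chain rule and one application of the interchange law.

## 1. The theorem

Manifolds and maps are smooth. Affine bundles are real, of finite rank and locally trivial. Consider a commutative square of affine bundles

$$
\begin{array}{ccc}
A & \xrightarrow{\ \pi_2\ } & A_2\\
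{\scriptstyle \pi_1}\big\downarrow & & \big\downarrow\\
A_1 & \longrightarrow & M .
\end{array}
$$

As in [GRU], the base $M$ is connected. We call a fibre of $\pi_i$ an *$i$-fibre*. For $a,b$ in one $i$-fibre, $\operatorname{aff}_i(a,b;\lambda)$ denotes $\lambda a+(1-\lambda)b$, computed in that fibre. The part of $A$ over $U\subset M$ is written $A|_U$.

The square is a **double affine bundle** [GRU, Definition 2.1 and Remark 3] if the following hold.

**(i)** Both projections are morphisms of affine bundles. That is, $\pi_2$ is affine on each 1-fibre and $\pi_1$ is affine on each 2-fibre.

**(ii)** The map $(\pi_1,\pi_2):A\to A_1\times_M A_2$ is surjective.

**(iii)** The interchange law
$$
\operatorname{aff}_2\big(\operatorname{aff}_1(a,b;\lambda),\operatorname{aff}_1(a',b';\lambda);t\big)
=\operatorname{aff}_1\big(\operatorname{aff}_2(a,a';t),\operatorname{aff}_2(b,b';t);\lambda\big)
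$$
holds for all $\lambda,t\in\mathbb R$ whenever $\pi_1a=\pi_1b$, $\pi_1a'=\pi_1b'$, $\pi_2a=\pi_2a'$ and $\pi_2b=\pi_2b'$.

An **adapted chart** over an open set $U\subset M$ is an isomorphism with a trivial double affine bundle. Explicitly, it is a diffeomorphism
$$
(x,y,z,c):A|_U\longrightarrow U\times\mathbb R^m\times\mathbb R^n\times\mathbb R^k
$$
with three properties:

- $\pi_1=(x,y)$ and $\pi_2=(x,z)$ in some affine trivializations of $A_1$ and $A_2$ over $U$;
- $(z,c)$ is an affine coordinate system on every 1-fibre;
- $(y,c)$ is an affine coordinate system on every 2-fibre.

The following is the structure theorem on which the model, hull and duality constructions of [GRU] rest.

**Theorem** ([GRU, Theorem 2.1]). *Every double affine bundle is covered by adapted charts, all with the same $m,n,k$. On an overlap, two adapted charts are related by*
$$
\begin{aligned}
y'&=\alpha_0(x)+\alpha(x)y,\\
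z'&=\beta_0(x)+\beta(x)z,\\
c'&=\gamma_{00}(x)+\sum_i\gamma_{i0}(x)y^i+\sum_j\gamma_{0j}(x)z^j
+\sum_{i,j}\gamma_{ij}(x)y^iz^j+\sigma(x)c,
\end{aligned}\tag{1}
$$
*where all coefficients are smooth and the matrices $\alpha,\beta,\sigma$ are invertible.*

## 2. Previous proofs and what is new

Grabowska, Grabowski and Urbański [GGU] defined double affine bundles by charts, in analogy with Pradines' double vector bundles [P]. The intrinsic definition and the theorem are due to Grabowski, Rotkiewicz and Urbański [GRU]. Their argument has four stages.

1. Show that $(\pi_1,\pi_2)$ is a locally trivial fibration and that the two affine structures on its fibres coincide.
2. Construct mutually compatible affine zero sections for $\pi_1$ and $\pi_2$.
3. Check that the resulting homotheties commute, and apply [GR1, Theorem 3.1] to obtain a double vector bundle.
4. Apply the local decomposition theorem for double vector bundles, quoted from [KU, GR1].

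I know of no later proof of the affine theorem itself. The result used in stage 4, however, has received several later proofs.

- Del Carpio-Marek [dCM] splits the core exact sequence and interpolates along a frame (see the account in [HJ]).
- Heuer and Jotz Lean [HJ] split an exact sequence of modules of linear sections.
- Meinrenken and Pike [MP, Appendix A] choose a splitting that is linear for one structure and linearize it with the normal bundle functor.
- Grabowski and Rotkiewicz [GR2, Theorem 5.1] treat two arbitrary commuting homogeneity structures, using an embedding in an iterated higher tangent bundle.

The shortest previous route to the affine theorem that I know combines the reduction in [GRU] with the argument in [MP]. That route still needs the auxiliary double vector bundle. It also needs the submersion onto $A_1\times_MA_2$, the core with its two coinciding linear structures, a splitting, and the passage from a splitting to a chart.

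**What is new** is a proof that needs none of these intermediate results. The missing coordinate $c$ is given by the single formula (3) below, and the definition of an adapted chart is checked directly.

Differentiating along homotheties is a known device. It is applied to points in [GR1], to coordinate functions in [GR2], and to splittings in [MP], and I owe the idea to those papers. The simplification comes from applying it in one direction to an entire trivialization of the other bundle, and from two observations.

- The homotheties of $\pi_2$ only need to be *affine* on 1-fibres. There is therefore no zero section of $\pi_1$ to construct and no reduction to the linear case.
- The derivative of a chart is automatically invertible. There is therefore no core to construct and nothing to assemble from a splitting.

Section 3 uses no result from the literature on double structures. Section 4 shows that stages 1 and 4 above follow from the new proof.

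## 3. Proof

We use one elementary fact about ordinary affine bundles. A smooth map over the identity of the base that is an affine bijection on every fibre is a diffeomorphism, because its inverse is smooth by Cramer's rule.

### Step 1. A chart for $\pi_1$

Fix $x_0\in M$. Trivialize $A_1$ and $A_2$ over a neighbourhood $U$ of $x_0$, and write $\pi_1=(x,y)$ and $\pi_2=(x,z)$, with $y\in\mathbb R^m$ and $z\in\mathbb R^n$.

Trivialize $\pi_1$ near the point $(x_0,0)\in A_1$, with fibre coordinates $w$. By (i), we have $z=p(x,y)+P(x,y)w$ with $p$ and $P$ smooth. By (ii), the matrix $P(x_0,0)$ has rank $n$. Append a constant matrix $Q$ with $k$ rows so that $\binom{P}{Q}$ is square and invertible at $(x_0,0)$, and put $f=Qw$.

After shrinking $U$, this matrix is invertible on $U\times W$ for some open neighbourhood $W$ of $0\in\mathbb R^m$. Hence
$$
\psi=(x,y,z,f):\pi_1^{-1}(U\times W)\longrightarrow U\times W\times\mathbb R^n\times\mathbb R^k
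\tag{2}
$$
is an affine trivialization of $\pi_1$.

### Step 2. The formula

Make the 2-fibre over each $(x,z)\in U\times\mathbb R^n$ a vector space by taking $o(x,z)=\psi^{-1}(x,0,z,0)$ as its origin. Multiplication by $t$ in these vector spaces is
$$
h_t(a)=\operatorname{aff}_2\big(a,o(\pi_2a);t\big),\qquad a\in A|_U .
$$
By (i), $y$ is linear on each of them, so $y(h_ta)=t\,y(a)$. Thus $f(h_ta)$ is defined and smooth on the open set $\{(t,a):t\,y(a)\in W\}$. This set contains $\{0\}\times A|_U$, where $f(h_ta)$ vanishes. We may therefore define a smooth map $c:A|_U\to\mathbb R^k$ by
$$
\boxed{\;c(a)=\frac{d}{dt}\Big|_{t=0}f(h_ta)=\lim_{t\to0}\frac{f(h_ta)}{t}\;}
\tag{3}
$$
We claim that $\varphi=(x,y,z,c)$ is an adapted chart on all of $A|_U$.

### Step 3. $\varphi$ trivializes $\pi_2$

Let $E$ be a 2-fibre in $A|_U$. By (2), the restriction of $(y,f)$ to $E$ is a diffeomorphism from a neighbourhood of the origin onto $W\times\mathbb R^k$. Its derivative at the origin is therefore a linear isomorphism $E\to\mathbb R^m\times\mathbb R^k$. By (3) and the linearity of $y$, this derivative is $(y,c)|_E$.

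So $\varphi$ is an affine trivialization of $\pi_2$. In particular, it is a diffeomorphism onto $U\times\mathbb R^m\times\mathbb R^n\times\mathbb R^k$.

### Step 4. $\varphi$ trivializes $\pi_1$

Let $F$ be the 1-fibre over any $(x,y)\in U\times\mathbb R^m$. The map $a\mapsto o(\pi_2a)$ is affine from $F$ to the 1-fibre over $(x,0)$, since in the coordinates (2) it is $a\mapsto(z(a),0)$. For $a,b\in F$, the interchange law with $a'=o(\pi_2a)$ and $b'=o(\pi_2b)$ therefore reads
$$
h_t\big(\operatorname{aff}_1(a,b;\lambda)\big)=\operatorname{aff}_1(h_ta,h_tb;\lambda).
$$
Thus $h_t$ maps $F$ affinely into the 1-fibre over $(x,ty)$. For all small $t\ne0$ we have $ty\in W$, so $t^{-1}f\circ h_t$ is defined and affine on the whole of $F$. Its pointwise limit $c|_F$ is then affine too.

Hence $(z,c):F\to\mathbb R^n\times\mathbb R^k$ is affine. It is bijective because $\varphi$ is. This proves that $\varphi$ is an adapted chart.

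### Step 5. Changes of chart

Take two adapted charts and fix $x$ in their common base. The first two lines of (1) are changes of affine trivialization of $A_1$ and $A_2$.

The function $c'$ is affine in $(z,c)$ for fixed $y$, and affine in $(y,c)$ for fixed $z$. So $\partial c'/\partial c$ depends on none of $y,z,c$, and
$$
c'=\gamma(x,y,z)+\sigma(x)c,
$$
with $\gamma$ affine in $y$ and in $z$ separately. Expanding $\gamma$ in $y$ and then in $z$ gives the third line of (1). The coefficients are values and partial derivatives of $c'$ at $(x,0,0,0)$, so they are smooth in $x$.

For fixed $(x,y,z)$ the map $c\mapsto c'$ is bijective, so $\sigma(x)$ is invertible. In particular, overlapping charts have the same $m,n,k$. Since $M$ is connected, these numbers are the same for all charts. $\qquad\blacksquare$

**Example.** On the trivial double affine bundle $\mathbb R^3$ over a point, with adapted coordinates $(y,z,u)$, Step 1 might produce $f=e^yu+z\sin y$. This function is affine on 1-fibres but not on 2-fibres. Here $h_t(y,z,u)=(ty,z,tu)$, and (3) replaces $f$ by the adapted coordinate $c=u+yz$.

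## 4. Consequences of the proof

Nothing in this section is needed for the theorem.

**The fibres of the double projection.** In an adapted chart, $(\pi_1,\pi_2)$ is the map $(x,y,z,c)\mapsto(x,y,z)$. It is therefore a locally trivial fibration. On each of its fibres, $c$ is an affine coordinate system for both structures, so the two structures coincide. This recovers stage 1 of the original argument [GRU, Remark 2 and Lemma 2.1].

**A weaker surjectivity axiom suffices.** Axiom (ii) was used only on the 1-fibre over $(x_0,0)$, and the origin of the coordinate $y$ can be placed anywhere. Given (i) and (iii), the theorem, and hence (ii), therefore follows from:

**(ii′)** Over each $x\in M$ there is at least one 1-fibre that $\pi_2$ maps onto $(A_2)_x$.

**Double vector bundles.** Recall that a double vector bundle is a commutative square of vector bundles in which the projection, zero section, addition and scalar multiplications of each structure on $A$ are vector bundle morphisms for the other. The known decomposition theorem used in stage 4 now follows.

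**Corollary.** *Every double vector bundle is covered by adapted charts that are linear trivializations of all four bundles.*

*Proof.* Axioms (i) and (iii) are immediate from the definition. The zero section $0_2$ of $\pi_2$ maps $(A_2)_x$ linearly into the 1-fibre over $0\in(A_1)_x$. Since $\pi_2\circ0_2$ is the identity, (ii′) holds on that fibre.

In Step 1, choose $y,z,w$ linear, and then replace $f$ by $f-f\circ0_2\circ\pi_2$. This subtracts a function of $(x,z)$ that is linear in $z$. So (2) remains a linear trivialization of $\pi_1$, and now $o=0_2$.

Step 3 then shows that $(y,c)$ is linear on 2-fibres. Moreover, $h_t$ is now the given scalar multiplication of $\pi_2$, which is linear on 1-fibres. Hence the limit $c$ in Step 4 is linear on 1-fibres. $\qquad\blacksquare$
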